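\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\partial}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}

\title{On the discrete homology of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
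\subjclass{05C80, 05E99, 55U15, 60B20}
\keywords{Discrete homology, cubical set, random graph, threshold}

\begin{document}

\begin{abstract}
We study the discrete cubical homology and the discrete homotopy groups of the random graph $G(n,p)$. For every $k\geq 1$ we show that, up to a constant factor, the threshold for the reduced homology to vanish in all degrees up to $k$ is
$p_k=\big((\log n)^{1/2^k}/n\big)^{2/(k+2)}$.
The result holds with integer coefficients. For $k\geq2$ the same function is the threshold for $k$-connectivity in discrete homotopy theory. The proof of vanishing rests on a Chernoff bound for random subspaces over an arbitrary field. Below the threshold we find homology by means of a sharp criterion, valid in every graph, for an embedded cube to carry a cocycle.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the discrete homology $H_*(G)$ of a graph $G$, which is the homology of the cubical set of all graph maps from hypercubes to $G$ (see \cite{BCW14}), together with the discrete homotopy groups $A_*(G)$ of \cite{BKLW01,BBLL06}. We determine up to which degree these groups vanish for a typical graph with $n$ vertices and edge density $p$. For $k\geq 0$ put
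\begin{equation}\label{eq:pk}
p_k=\left(\frac{(\log n)^{1/2^k}}{n}\right)^{2/(k+2)}.
\end{equation}
By Theorem~\ref{thm:vanish} the reduced integral homology of $G(n,p)$ vanishes in all degrees up to $k$ once $p$ exceeds a large multiple of $p_k$. By Theorem~\ref{thm:nonvanish} the group $H_k$ is non-zero when $p$ is a small multiple of $p_k$. For $k\geq 2$ it follows that $p_k$ is also the threshold for $k$-connectivity (Corollary~\ref{cor:threshold}).

These statements belong to a classical line of results. For $k=0$ we have $p_0=\log n/n$, the connectivity threshold of Erd\H{o}s and R\'enyi \cite{ER59}. Linial and Meshulam \cite{LM06} found a homological analog for random $2$-complexes, and Hoffman, Kahle and Paquette \cite{HKP17} treated integer coefficients in that model and its higher dimensional versions. Closest in spirit is the theorem of Kahle \cite{Kah14} on the clique complex of $G(n,p)$, whose $k$-th rational homology disappears when $p$ is of order $(\log n/n)^{1/(k+1)}$. For the discrete homology of $G(n,p)$ we know of earlier threshold results only in degree $1$ with coefficients in $\ZZ/2$. There one asks whether triangles and quadrilaterals span the cycle space, and an answer more precise than ours can be read off from work of Dubroff and Kahn \cite{DK24}.

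Two obstacles arise in higher degrees. First, discrete homology is a singular theory. Its cubes may be folded, and for $k\geq4$ and $p$ near $p_k$ the folded $k$-cubes far outnumber the embedded ones. All of them have to be filled in a proof of vanishing, and all of them are potential relations in a proof of non-vanishing. Second, the standard ways to simplify the problem need characteristic $0$. This is true of the spectral method used in \cite{Kah14}. It is also true of the theorem of Greene, Welker and Wille \cite{GWW25} that the cubical chain complex may be divided by the symmetries of the cube, which they show to fail over $\ZZ$ for general cubical sets with symmetries.

The motivation for the question comes from the computation of discrete homology. The reduction of \cite{GWW25} is an ingredient of the algorithm in \cite{KK24}, which reaches degree $3$ or $4$ on small graphs, so typical behavior in higher degrees cannot be explored by machine. At the same time, discrete homology has been proposed for data analysis on the experimental evidence that it is less sensitive to noise than the clique complex \cite{KK25}. Our results quantify this for pure noise. If $p=n^{-\alpha}$ with $1/(j+1)<\alpha<1/j$, then the clique complex has homology in degree $j$, whereas the reduced discrete homology vanishes up to degree $2j-2$. They also limit what any reduction of the chain groups can achieve, since Theorem~\ref{thm:nonvanish} yields graphs on $n$ vertices for which $H_k$ has rank at least $n^{2^{k+1}/(k+2)-o(1)}$.

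Section~\ref{sec:basic} contains the definitions and the statements of the results. In Section~\ref{sec:prisms} we prove a Chernoff bound for random subspaces. From it we deduce that the copies of a prism in a random graph span a vector space whenever they do so in the complete graph in a suitably uniform way. Section~\ref{sec:links} reduces the vanishing of homology to this statement, by an induction over the links of cubes. In Section~\ref{sec:cocycles} we show that an embedded cube with a sparse neighborhood carries a cocycle, and we use this to prove non-vanishing.

\section{Basic concepts and statement of main results}\label{sec:basic}

Graphs are finite and simple. We write $u\simeq v$ if the vertices $u,v$ are equal or adjacent. A \textsf{graph map} is a map of vertex sets that preserves $\simeq$. For disjoint sets of vertices $X,Y$ we let $e(X)$ be the number of edges inside $X$ and $e(X,Y)$ the number of edges between $X$ and $Y$.

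\subsection{Discrete homology}

The \textsf{cube} $Q_k$ is the graph on $\FF_2^k$ in which $x$ is adjacent to $x+e_1,\ldots,x+e_k$. A \textsf{singular $k$-cube} of $G$ is a graph map $Q_k\to G$. Its face $d_l^\ve$ is obtained by setting the $l$-th coordinate equal to $\ve\in\{0,1\}$. Let $U_k(G)$ be the free Abelian group on the singular $k$-cubes, with differential
\[
\del=\sum_{l=1}^k(-1)^{l-1}(d_l^0-d_l^1).
\]
A singular cube is \textsf{degenerate} if it does not depend on one of the coordinates. The quotient of $U_*(G)$ by the degenerate cubes is denoted by $C_*(G)$. Its homology is the \textsf{discrete homology} $H_*(G)$, and $\widetilde H_*(G)$ is the reduced version. Coefficients are in $\ZZ$ unless stated otherwise.

An automorphism $t$ of $Q_k$ is a signed permutation of the coordinates, and $\sgn(t)$ is its determinant. We use the following case of the main cubical result of \cite{GWW25}.

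\begin{theorem}[{\cite[Theorem 2.4]{GWW25}}]\label{thm:GWW}
The chains $\sigma-\sgn(t)\,\sigma\circ t$ span an acyclic sub-complex $\Gamma_*(G)$ of $C_*(G)\otimes\QQ$.
\end{theorem}

About the groups $A_j(G)$ of a connected graph we need three facts. The group $A_1(G)$ is the fundamental group of the complex obtained from $G$ by filling all cycles of length $3$ and $4$ \cite{BKLW01}. Its abelianization is $H_1(G)$ \cite{BCW14}. If $k\geq2$ and $A_j(G)=0$ for $1\leq j<k$, then $A_k(G)\cong H_k(G)$; this is the Hurewicz theorem of \cite{CK24}. We call $G$ \textsf{$k$-connected} if it is connected and $A_j(G)=0$ for $1\leq j\leq k$.

\subsection{Random graphs}

The graph $G(n,p)$ has vertex set $V=\{1,\ldots,n\}$ and contains each edge independently with probability $p=p(n)$. An event holds \textsf{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$. The degree $k$ is fixed, and $p_k$ is given by \eqref{eq:pk}.

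\begin{theorem}\label{thm:vanish}
For every $k\geq 1$ there is a constant $C$ such that for $p\geq Cp_k$ w.h.p.
\[
\widetilde H_j\big(G(n,p)\big)=0\quad\text{for all } j\leq k.
\]
\end{theorem}

\begin{theorem}\label{thm:nonvanish}
For every $k\geq1$ there is a constant $c>0$ such that if $n^{2/(k+1)}p\to\infty$ and $p\leq cp_k$, then w.h.p.\ $H_k(G(n,p))$ has positive rank. If in addition $n^{2/(k+2)}p\to0$, then w.h.p.
\[
\rank H_k\big(G(n,p)\big)\geq(1-o(1))\,\frac{n^{2^k}p^{k2^{k-1}}}{2^k\,k!}.
\]
\end{theorem}

By the universal coefficient theorem, the vanishing and the non-vanishing carry over to every non-zero coefficient ring.

\begin{corollary}\label{cor:threshold}
For every $k\geq1$ there are constants $0<c<C$ such that the following hold w.h.p.\ for $G=G(n,p)$.
\begin{enumerate}
\item[(i)] If $p\leq cp_k$, then $\widetilde H_j(G)\neq0$ for some $j\leq k$, and $G$ is not $k$-connected.
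\item[(ii)] If $k\geq 2$ and $p\geq Cp_k$, then $G$ is $k$-connected.
\item[(iii)] If $k\geq3$ and $Cp_{k-1}\leq p\leq cp_k$, then $G$ is $(k-1)$-connected and $A_k(G)\cong H_k(G)$ is infinite.
\end{enumerate}
\end{corollary}

\begin{remark}
The expected number of ways to extend a given embedded $k$-cube to an embedded $(k+1)$-cube is about $(np^{(k+2)/2})^{2^k}$, and $p_k$ is the density at which this equals $\log n$. So $p_k$ is the threshold of an extension statement in the sense of Spencer \cite{Spe90}. Our constants $c$ and $C$ do not match, and we do not prove that the threshold is sharp. We also leave open how far below $n^{-2/(k+1)}$ the group $H_k$ first appears.
\end{remark}

\subsection{Isolated cubes}

Let $k\geq1$ and let $Q$ be an induced subgraph of $G$, identified with $Q_k$. Define a cochain $\chi_Q$ on $C_k(G)$ as follows. If $\sigma$ maps $Q_k$ bijectively onto $Q$, then $\sigma$ is an automorphism and $\chi_Q(\sigma)=\sgn(\sigma)$. Otherwise $\chi_Q(\sigma)=0$. This cochain is due to Greene and Jamil \cite{GJ26}, who extend an argument from \cite{BGJW19}. They call $Q$ \textsf{monophobic} if no singular $(k+1)$-cube has exactly one face with image $Q$, show that $\chi_Q$ is then a cocycle, and ask for graph theoretic conditions for this property. We need a condition that involves only numbers of edges.

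\begin{definition}
A \textsf{dense extension} of $Q$ is a set $D$ of vertices outside $Q$, each with a neighbor in $Q$, such that
\[
0<|D|<2^k\qquad\text{and}\qquad e(D)+e(D,Q)\geq\frac{k+2}{2}\,|D|.
\]
The induced cube $Q$ is \textsf{isolated} if it has no dense extension and is not a facet of a subgraph isomorphic to $Q_{k+1}$.
\end{definition}

\begin{theorem}\label{thm:isolated}
If $Q$ is an isolated $k$-cube in a graph $G$, then $\chi_Q$ is a cocycle. If $G$ has $I_k$ isolated $k$-cubes and $N_{k-1}$ subgraphs isomorphic to $Q_{k-1}$, then
\[
\rank H_k(G)\geq I_k-N_{k-1}.
\]
\end{theorem}

\begin{example}
The constant $(k+2)/2$ cannot be increased. Add to $Q_2$ a vertex $w$ adjacent to $00$ and $11$, and let $g$ be the map $01\mapsto11\mapsto10\mapsto00\mapsto w$. The singular $3$-cube with bottom face the identity and top face $g$ has exactly one face with image $Q_2$. Its Cartesian product with $Q_{k-2}$ shows that $\chi_Q$ need not be a cocycle if $Q$ has an extension with $e(D)+e(D,Q)=\frac{k+2}{2}|D|$.
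\end{example}

\section{Random subspaces and prisms}\label{sec:prisms}

Throughout this section $M$ is a finite dimensional vector space over an arbitrary field. For subspaces $W,X$ of $M$ put
\[
r_X(W)=\dim(W+X)-\dim X.
\]
A finite family $(W_i)$ of subspaces is \textsf{$\lambda$-covering} if $\sum_i r_X(W_i)\geq\lambda\codim X$ for all subspaces $X$. Taking $X=\sum_iW_i$ shows that such a family spans $M$ if $\lambda>0$. All random subspaces below take finitely many values.

\subsection{A Chernoff bound for subspaces}

\begin{lemma}\label{lem:thin}
Let $(W_i)_{i\in I}$ be $\lambda$-covering. Keep each $W_i$ independently with probability $q$, and let $W$ be the sum of those that are kept. Then $\EE\, r_X(W)\geq(1-e^{-q\lambda})\codim X$ for every subspace $X$.
\end{lemma}

\begin{proof}
Draw uniformly random elements of $I$, the number of draws being Poisson with mean $q|I|$. Each index is drawn at least once with probability $1-e^{-q}\leq q$, independently of the others. So it suffices to prove the bound for this sample. Starting from $X$, add the subspaces as they are drawn. By the covering property each draw multiplies the expected codimension by at most $1-\lambda/|I|$. Averaging over the number of draws gives the factor $e^{-q\lambda}$.
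\end{proof}

The next lemma turns an estimate for each single $X$ into an estimate for all $X$ at once. It is modeled on the matrix Chernoff bound of \cite{AW02} and on Karger's sampling theorem for matroids \cite{Kar98}. We need it for subspaces of any dimension over any field, so we give a direct proof.

\begin{lemma}\label{lem:chernoff}
Let $W_1,\ldots,W_N$ be independent random subspaces of $M$ with
$\EE\, r_X(W_i)\geq\theta\codim X$
for all $i$ and all subspaces $X$. Put $\lambda=\theta N/8$. Then the family is $\lambda$-covering with probability at least $1-4e^{-\lambda}\dim M$.
\end{lemma}

\begin{proof}
Suppose that $W_1,\ldots,W_i$ have been revealed. For integers $t\geq-1$ put
\[
g_t(X)=t\codim X-\sum_{l\leq i}r_X(W_l),\qquad \delta_t=\max_X g_t(X),
\]
and choose $J_t$ with $g_t(J_t)=\delta_t$. Then $\delta_t\geq g_t(M)=0$ and $\delta_{-1}=\delta_0=0$. Moreover $\delta_t=0$ if and only if the family is $t$-covering. Let $\delta_t'$ be the value after $W=W_{i+1}$ has been added. We claim that
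\begin{equation}\label{eq:gain}
\delta'_t\leq\delta_t-r_{J_{t-1}}(W)\qquad\text{for } t\geq1.
\end{equation}
Let $J=J_{t-1}$, let $X$ be arbitrary and put $s=\dim(X+J)-\dim J$. Since $W_l+(X\cap J)$ is contained in $(W_l+X)\cap(W_l+J)$, we have
\[
g_t(X)+g_t(J)\leq g_t(X\cap J)+g_t(X+J).
\]
By the choice of $J$,
\[
g_t(J)-g_t(X+J)=g_{t-1}(J)-g_{t-1}(X+J)+s\geq s.
\]
Hence $g_t(X)\leq\delta_t-s$. On the other hand $r_X(W)\geq r_{X+J}(W)\geq r_J(W)-s$. Subtracting gives \eqref{eq:gain}.

Next, $\delta_{t-2}\geq g_{t-2}(J_{t-1})=\delta_{t-1}-\codim J_{t-1}$. As $W$ is independent of $J_{t-1}$, the conditional expectation of $\delta_t'$ is at most $\delta_t-\theta(\delta_{t-1}-\delta_{t-2})$. So in each step the expectation of $\Psi=\sum_{t\geq1}2^{-t}\delta_t$ is multiplied by at most $1-\theta/4$. Initially $\Psi=2\dim M$. At the end $\EE\,\Psi\leq2e^{-2\lambda}\dim M$. Since $\delta_t$ is an integer, for $t=\lceil\lambda\rceil$ the probability that $\delta_t>0$ is at most $2^t\,\EE\,\Psi\leq4e^{-\lambda}\dim M$.
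\end{proof}

\subsection{Spanning by prisms}

Let $F$ be a graph and let $V^F$ be the set of all functions from the vertices of $F$ to $V$. A pair $(s,a)\in V^F\times V^F$ is a \textsf{prism} in a graph $G$ on $V$ if $a\colon F\to G$ is a graph map and $s(v)\simeq a(v)$ in $G$ for all $v$. Nothing is required of $s$ along the edges of $F$.

\begin{proposition}\label{prop:prisms}
Let $F$ be a $d$-regular graph with $m$ vertices that has a Hamiltonian path, and let $A>0$. There is a constant $C$ such that the following holds for all large $n$ and all $p$ with $(np^{1+d/2})^m\geq C\log n$. Let $\rho\colon V^F\times V^F\to M$ be a function such that for every $a$ the vectors $\rho(s,a)$, $s\in V^F$, span $M$. Then with probability at least $1-n^{-A}$ the vectors $\rho(s,a)$ for which $(s,a)$ is a prism in $G(n,p)$ span $M$.
\end{proposition}

Neither $C$ nor the bound on $n$ depends on $M$, on $\rho$ or on the field.

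\begin{proof}
Let $v_1,\ldots,v_m$ be a Hamiltonian path and write $s_i=s(v_i)$, $a_i=a(v_i)$. Choose disjoint sets $V_1,\ldots,V_m\subseteq V$ of size $N=\lfloor n/m\rfloor$. Define $q$ and $y=Nq^{1+d/2}$ by
\[
(y/16)^m=(A+2m+1)\log n .
\]
If $C$ is large, then $3q\leq p$. Put
\[
\lambda_j=2(y/16)^jq^{-1/2}\quad(1\leq j<m),\qquad\lambda_m=2(y/16)^m.
\]
Since $q=n^{-2/(d+2)+o(1)}$, for large $n$ we have $\lambda_m\leq\lambda_j\leq1/q$ for all $j<m$.

\emph{Coins.} We give each $w\in V_i$ the following independent coins. For every $u\in V$ there is a root coin $(w,u)$ with success probability $q$. For every neighbor $v_l$ of $v_i$ with $l\neq i+1$ and every $u\in V_l$ there is an edge coin $(w,u)$. Its success probability is $q$ if $l=i-1$ and $q^{1/2}$ otherwise. Join two vertices if a root coin on the pair succeeds, or if the pair carries edge coins and all of them succeed. Different pairs are joined independently, each with probability at most $3q$. So the resulting graph can be realized as a subgraph of $G(n,p)$.

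Consider pairs $(s,a)$ with $a_i\in V_i$ for all $i$. Such a pair \emph{passes stage $j$} if for all $i\leq j$ the root coin $(a_i,s_i)$ and all edge coins of the form $(a_i,a_l)$ succeed. A pair that passes stage $m$ is a prism. For $w\in V_j$ and $b\in V_{j+1}\times\cdots\times V_m$ let $W_j(w,b)$ be the span of all $\rho(s,a)$ such that $(s,a)$ passes stage $j$ and $(a_j,\ldots,a_m)=(w,b)$. Let $\mathcal E_j$ be the event that for every $b$ the family $(W_j(w,b))_{w\in V_j}$ is $\lambda_j$-covering. It suffices to show that $\mathcal E_m$ has probability at least $1-n^{-A}$.

\emph{One stage.} Condition on the coins of $V_1,\ldots,V_{j-1}$, and for $j>1$ assume $\mathcal E_{j-1}$. Fix $b$. The subspace $W_j(w,b)$ now depends only on the coins of $w$, so these subspaces are independent. We claim that for every $w$ and every $X$
\begin{equation}\label{eq:rate}
\EE\,r_X\big(W_j(w,b)\big)\geq\frac{8\lambda_j}{N}\codim X.
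\end{equation}
Let $d_j$ be the number of edges at $v_j$ that are not on the path.

For $j=1$ choose a basis of $M/X$ among the vectors $\rho(s,a)$ with $a=(w,b)$. Each of the corresponding pairs passes stage $1$ with probability $q^{1+d_1/2}$. This number equals $8\lambda_1/N$, since $d_1=d-1$ for $m>1$ and $d_1=d=0$ for $m=1$.

For $j>1$ first reveal the edge coins $(w,u)$ with $u\in V_{j-1}$. They select each member of the $\lambda_{j-1}$-covering family $\big(W_{j-1}(u,(w,b))\big)_u$ with probability $q$. Let $W$ be the sum of the selected members. By Lemma~\ref{lem:thin} and $q\lambda_{j-1}\leq1$ we have $\EE\,r_X(W)\geq\frac12q\lambda_{j-1}\codim X$. Choose a basis of $(W+X)/X$ among the vectors $\rho(s,a)$ that define the selected members. Each of the corresponding pairs needs $1+d_j$ further coins of $w$, and so passes stage $j$ with probability $q^{1+d_j/2}$. Here $d_j=d-2$ for $j<m$ and $d_m=d-1$. In both cases $\frac12q^{2+d_j/2}\lambda_{j-1}=8\lambda_j/N$. This proves \eqref{eq:rate}.

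We have $\dim M\leq n^m$, and there are at most $n^m$ choices of $b$. By Lemma~\ref{lem:chernoff}, the event $\mathcal E_j$ fails with conditional probability at most $4n^{2m}e^{-\lambda_m}$. The sum of these bounds over $j$ is less than $n^{-A}$.
\end{proof}

\section{Homology and links}\label{sec:links}

Fix $k\geq1$. All graphs in this section have vertex set $V$, and $K$ is the complete graph on $V$. A \textsf{formal $i$-cube} is any function $Q_i\to V$, that is, a singular cube of $K$. The plan is to write $G(n,p)$ as the union of a graph $G_0$ and further random edges. Using $G_0$ alone, we attach a homology class of $G_0$ to every formal cube, in such a way that the class dies as soon as the cube is present. Proposition~\ref{prop:prisms} then shows that the further edges kill all of the homology.

\subsection{The link of a cube}

\begin{definition}
Let $\sigma$ be a formal $i$-cube and $G$ a graph. Let $L_j(\sigma;G)$ be the free Abelian group on the functions $f\colon Q_i\times Q_j\to V$ such that $f(x,0)=\sigma(x)$ for all $x$, and $f(u)\simeq f(u')$ in $G$ for every edge $uu'$ of $Q_{i+j}$ not contained in $Q_i\times\{0\}$. With the differential $\del=\sum_{l=1}^j(-1)^{l-1}d_l^0$, where $l$ runs over the coordinates of $Q_j$, this is the \textsf{link} $L_*(\sigma;G)$.

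The graph $G$ is \textsf{$j$-linked} if $H_r(L_*(\sigma;G))=0$ for all $r\leq j$ and all formal cubes $\sigma$ with $\dim\sigma+r\leq k$.
\end{definition}

Thus $L_0(\sigma;G)=\ZZ\sigma$, and $H_0$ of the link vanishes if and only if there is a prism $(\sigma,a)$ in $G$. Every graph is $(-1)$-linked.

We treat links and discrete homology at the same time. Let $j\geq0$ and consider either of two situations.
\begin{enumerate}
\item[(L)] $\sigma$ is a formal $i$-cube with $i+j\leq k$. Put $X_*(G)=L_*(\sigma;G)$ and $\cH(G)=H_j(X_*(G))$. Call $G$ \textsf{good} if it is $(j-1)$-linked.
\item[(U)] $i=0$ and $j\leq k$. Put $X_*(G)=U_*(G)$ and $\cH(G)=\widetilde H_j(G)$. Call $G$ \textsf{good} if it is $k$-linked.
\end{enumerate}
The basis elements of $X_l(K)$ are formal $(i+l)$-cubes, and we call them \textsf{cells}. A cycle in $X_j(G)$ determines an element of $\cH(G)$, and a boundary determines $0$. In case (U) with $j=0$ the word cycle includes the condition that the coefficients sum to zero.

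\begin{lemma}\label{lem:moore}
Every element of $\cH(G)$ is represented by a cycle $z\in X_j(G)$ that is annihilated by each single face map occurring in $\del$.
\end{lemma}

\begin{proof}
For $j=0$ there is nothing to prove. Let $\gamma_l$ be the connection that substitutes $\max(x_l,x_{l+1})$ for the $l$-th coordinate. In case (L) the maps $d_l^0$ and $\gamma_l$ make $X_{*+1}(G)$ an augmented simplicial Abelian group. The claim follows from the normalization theorem \cite[Theorem 8.3.8]{Wei94}.

In case (U) the maps $d_l^0-d_l^1$ and $\gamma_l$ make $C_{*+1}(G)$ an augmented simplicial Abelian group; this is the functor $S$ of \cite[Section 3]{GWW25}. So each class is represented by some $z'\in U_j(G)$ for which all $(d_l^0-d_l^1)z'$ are sums of degenerate cubes. Let $\epsilon_l$ send a cube to the degenerate cube obtained by replacing its $l$-th argument by $0$, and put $\pi=\prod_l(1-\epsilon_l)$. Then $\pi$ kills degenerate cubes and is the identity modulo degenerate cubes. It satisfies $d_l^0\pi=0$ and $(d_l^0-d_l^1)\pi=\pi(d_l^0-d_l^1)$. Hence $z=\pi z'$ is as required.
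\end{proof}

\subsection{Pushing cubes into a subgraph}

The next lemma is an argument by acyclic carriers.

\begin{lemma}\label{lem:push}
Let $G_0$ be good. There are homomorphisms $h\colon X_l(K)\to X_{l+1}(K)$ for $l\leq j$ such that
\begin{enumerate}
\item[(i)] the chain map $\Phi=\mathrm{id}-\del h-h\del$ sends $X_l(K)$ into $X_l(G_0)$,
\item[(ii)] $h$ sends $X_l(G)$ into $X_{l+1}(G)$ for every graph $G\supseteq G_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $l_0=1$ in case (L) and $l_0=0$ in case (U). For $l\geq l_0$ and $r\geq0$ put
\[
E_{l,r}=\bigoplus_{s}L_r(s;G_0),
\]
where $s$ runs over the cells of $X_l(K)$. A generator $f$ of $L_r(s;G_0)$ is itself a cell of $X_{l+r}(K)$. This defines maps $\iota\colon E_{l,r}\to X_{l+r}(K)$, and we identify $E_{l,0}$ with $X_l(K)$.

The terms of $\del\iota f$ are of three kinds. There are faces in the first $l$ directions, which lie in the links of the faces of $s$. There are faces $d^0$ in the last $r$ directions, which form $(-1)^l$ times the differential of the link of $s$. In case (U) there are also faces $d^1$ in the last $r$ directions, and these lie in $X_*(G_0)$. Let $\del_E f$ be the sum of the terms of the first two kinds. In case (L) with $l=1$ we omit the term of the first kind, which lies in $L_r(\sigma;G_0)=X_r(G_0)$. Then $(E,\del_E)$ is the total complex of a double complex, and $\del\iota-\iota\del_E$ takes values in $X_*(G_0)$.

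For a cell $s$ let $E^s$ be the sub-complex formed by the links of $s$ and of its iterated faces of degree at least $l_0$. Filter $E^s$ by $l$. The quotients are sums of links $L_*(t;G_0)$ with $\dim t=i+l$, shifted by $l$. Since $G_0$ is good, $E^s$ has no homology in total degree at most $j$. Therefore, by induction on $l$ from $l_0$ to $j$, we can choose for each cell $s$ of degree $l$ an element $h_E(s)\in E^s$ with
\[
\del_Eh_E(s)=s-h_E(\del_Es).
\]
Put $h=\iota h_E$, and in case (L) put $h(\sigma)=0$. Then (i) follows from the last equation and from $\sigma\in X_0(G_0)$. Every edge of a generator of $E^s$ is mapped into $G_0$ or is an edge of $s$. This gives (ii).
\end{proof}

\begin{proposition}\label{prop:model}
Let $G_0$ be good and let $F=Q_{i+j}$. There is a function $\rho\colon V^F\times V^F\to\cH(G_0)$ with the following properties.
\begin{enumerate}
\item[(i)] For every $a$ the elements $\rho(s,a)$, $s\in V^F$, generate $\cH(G_0)$.
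\item[(ii)] For every $G\supseteq G_0$ the map $\cH(G_0)\to\cH(G)$ is surjective, and it kills $\rho(s,a)$ whenever $(s,a)$ is a prism in $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $s$ is a cell of $X_j(G_0)$, let $y_{s,a}$ be the cell of $X_{j+1}(K)$ that restricts to $s$ and to $a$ where the last coordinate is $0$ and $1$, respectively. Put $\rho(s,a)=[\Phi\del y_{s,a}]$. For all other $s$ put $\rho(s,a)=0$.

By Lemma~\ref{lem:push}, a cycle $z\in X_j(G)$ is homologous in $X_*(G)$ to the cycle $\Phi z\in X_j(G_0)$. This gives surjectivity. If $(s,a)$ is a prism in $G$ and $s$ is a cell of $X_j(G_0)$, then $y_{s,a}$ lies in $X_{j+1}(G)$. Hence $\Phi\del y_{s,a}$ is a boundary in $X_*(G)$, and (ii) follows.

For (i), represent a given class by $z=\sum c_ss\in X_j(G_0)$ as in Lemma~\ref{lem:moore}, and put $y=\sum c_sy_{s,a}$. A face of $y_{s,a}$ in one of the first $j$ directions depends on $s$ only through the corresponding face of $s$. So all these faces of $y$ vanish. In case (U) the face $d^1_{j+1}y=(\sum c_s)a$ vanishes as well, because the coefficients of $z$ sum to zero. Thus $\del y=\pm z$ and $\sum c_s\rho(s,a)=\pm[\Phi z]=\pm[z]$.
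\end{proof}

\subsection{Vanishing}

The passage from fields to $\ZZ$ in the following proof, by a bound on the order of the torsion, follows \cite{HKP17}.

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
We show by induction on $j=0,\ldots,k$ that $G(n,p)$ is w.h.p.\ $j$-linked if $p\geq Cp_k$ with $C$ large enough, and after that we prove the theorem. All of these steps have the same form. We are given $O(n^{2^k})$ groups $\cH$, either of type (L) with a common $j$ or of type (U). We know that the random graph is w.h.p.\ good once its density exceeds a constant multiple of $p_k$, and we must show that w.h.p.\ all the groups vanish.

Write $G=G(n,p)$ as $G_0\cup G_1\cup G_2$ with independent graphs of equal density $p'\geq p/3$. For $C$ large, $G_0$ and $G_0\cup G_1$ are w.h.p.\ good. Each cube $Q_l$ is $l$-regular and has a Hamiltonian path. For $C$ large, $p'$ satisfies the hypothesis of Proposition~\ref{prop:prisms} for $F=Q_l$, all $l\leq k$ and $A=2^{k+1}+1$.

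Condition on a good $G_0$ and fix one of the groups $\cH$. Apply Proposition~\ref{prop:prisms} to the graph $G_1$, the space $M=\cH(G_0)\otimes\QQ$ and the function $\rho$ of Proposition~\ref{prop:model}. With probability at least $1-n^{-A}$ we obtain $\cH(G_0\cup G_1)\otimes\QQ=0$. So w.h.p.\ all the groups $\cH(G_0\cup G_1)$ are finite.

Each of them embeds in the cokernel of an integer matrix that has at most $n^{2^k}$ rows and whose columns have $\ell^1$-norm at most $2k+2$. The order of the torsion of this cokernel divides every non-zero minor of maximal size. By Hadamard's inequality it is at most $(2k+2)^{n^{2^k}}$. Hence only $O(n^{2^k})$ primes divide the order of $\cH(G_0\cup G_1)$.

Now condition on $G_0\cup G_1$. For each group $\cH$ and each of its primes $\ell$, apply the two propositions to the good graph $G_0\cup G_1$, the random graph $G_2$ and the field $\FF_\ell$. There are $O(n^{2^{k+1}})$ such pairs, so w.h.p.\ $\cH(G)\otimes\FF_\ell=0$ for all of them. Since $\cH(G)$ is a quotient of $\cH(G_0\cup G_1)$, it vanishes.
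\end{proof}

\subsection{Homotopy groups}

\begin{lemma}\label{lem:A1}
If $k\geq2$ and $p\geq Cp_k$ with $C$ large, then w.h.p.\ $A_1(G(n,p))=0$.
\end{lemma}

\begin{proof}
By the preceding proof $G=G(n,p)$ is w.h.p.\ $0$-linked. Applied to formal $1$-cubes, this shows that $G$ has diameter at most $3$. So $A_1(G)$ is generated by loops given by graph maps $F\to G$, where $F$ is the $7$-cycle. Call two such maps $s,a$ adjacent if $s(v)\simeq a(v)$ for all $v$. Adjacent maps are freely homotopic once the cycles of length $3$ and $4$ are filled. It therefore suffices to show that the graph $\Lambda(G)$ of all graph maps $F\to G$ is connected.

Write $G=G_0\cup G_1$ with independent graphs of density $p'\geq p/2$. Since $(np'^2)^7/\log n\to\infty$, Proposition~\ref{prop:prisms} applies to $F$. Use it first with $M=\QQ$ and $\rho$ the indicator of a fixed value of $s$. A union bound shows that w.h.p.\ for every $s\in V^F$ there is a prism $(s,\alpha(s))$ in $G_0$. In particular every vertex of $\Lambda(G)$ is adjacent to a vertex of $\Lambda(G_0)$.

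Next let $M$ be the space of rational combinations of components of $\Lambda(G_0)$ with coefficient sum zero. Put $\rho(s,a)=[s]-[\alpha(a)]$ for $s\in\Lambda(G_0)$, and $\rho(s,a)=0$ otherwise. For every $a$ these vectors span $M$. So w.h.p.\ those that come from prisms in $G_1$ span $M$. For such a prism with $s\in\Lambda(G_0)$, the maps $s,a,\alpha(a)$ form a path in $\Lambda(G)$. Hence $\Lambda(G_0)$ lies in a single component of $\Lambda(G)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Part (ii) follows from Theorem~\ref{thm:vanish}, Lemma~\ref{lem:A1} and the Hurewicz theorem. Part (iii) follows from (ii) and Theorem~\ref{thm:nonvanish}. For (i), let $c\leq1/2$ be admissible in Theorem~\ref{thm:nonvanish} for all degrees up to $k$. If $p\leq cp_0$, then $G$ is w.h.p.\ disconnected \cite{ER59}. If $cp_{j-1}\leq p\leq cp_j$ with $1\leq j\leq k$, then $n^{2/(j+1)}p\to\infty$, and w.h.p.\ $H_j(G)\neq0$. By passing to subsequences we may assume that one of these cases holds for all $n$. Finally, a $k$-connected graph has no reduced homology up to degree $k$.
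\end{proof}

\section{Cocycles below the threshold}\label{sec:cocycles}

The main point of Theorem~\ref{thm:isolated} is that no folded $(k+1)$-cube gives a relation on $Q$ with fewer edges per vertex than the embedded one. We first prove a counting lemma for partial self-maps of a cube.

\subsection{Partial self-maps of a cube}

Let $P$ be a cube of dimension $d$ and let $O\subseteq P$. Let $\gamma\colon O\to P$ be a graph map on the induced subgraph, with $\gamma(x)\simeq x$ for all $x\in O$. Let $O^*$ be the set of $x\in O$ with $\gamma(x)\neq x$.

There is a set $T\subseteq O^*$ with $T=O^*\setminus\gamma(T)$; this is the familiar existence of kernels in bipartite digraphs. Indeed, for a set $S$ of even vertices of $O^*$ let $S'$ consist of the odd vertices of $O^*\setminus\gamma(S)$, and let $S''$ consist of the even vertices of $O^*\setminus\gamma(S')$. The map $S\mapsto S''$ is monotone, so it has a fixed point $S$, and $T=S\cup S'$ works. Fix such a $T$ and put
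\[
H=\gamma(T),\qquad Z=O\setminus(O^*\cup H),\qquad B=P\setminus(O\cup H).
\]
Then $P$ is the disjoint union of $T$, $H$, $Z$ and $B$. For $x\in B$ let $R_x\subseteq H\cup Z$ be the set of all $\gamma(z)$, where $z$ is a neighbor of $x$ in $T\cup Z$.

\begin{lemma}\label{lem:count}
In this situation
\[
2e(B)+2\sum_{x\in B}|R_x|\geq d\,|B|+e(Z,P\setminus Z).
\]
\end{lemma}

\begin{proof}
There is no edge between $z\in T$ and $v\in Z$. For then $\gamma(z)\simeq\gamma(v)=v$ and both are neighbors of $z$, so $v=\gamma(z)\in H$.

Call an edge $xz$ with $x\in B$ and $z\in T$ \emph{single} if no other neighbor of $x$ in $T$ has image $\gamma(z)$. Let $u$ be the number of single edges. The vertices $x$ and $\gamma(z)$ have exactly two common neighbors, so
\[
2\sum_{x\in B}|R_x|=2e(B,Z)+e(B,T)+u.
\]
Also $d|B|=2e(B)+e(B,T)+e(B,H)+e(B,Z)$. It therefore suffices to show that
\begin{equation}\label{eq:single}
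u\geq e(H,B)+e(H,Z).
\end{equation}

For each $h\in H$ choose $z_h\in T$ with $\gamma(z_h)=h$. Let $\Pi$ be the set of pairs $(h,j)$ with $h\in H$ such that $h+e_j$ is not a vertex of $T$ with image $h$. The \emph{left type} of $(h,j)$ is the one among $T,H,Z,B$ that contains $z_h+e_j$, and its \emph{right type} is the one that contains $h+e_j$. The right side of \eqref{eq:single} is the number of pairs of right type $B$ or $Z$. No pair has left type $Z$. We examine the other left types.

If $z'=z_h+e_j\in T$, then $\gamma(z')$ is a common neighbor of $z'$ and $h$. It is not $z_h$, because $T\cap H=\emptyset$. So $\gamma(z')=h+e_j$, and $(h,j)$ has right type $H$.

If $h'=z_h+e_j\in H$, then $(h',j)$ belongs to $\Pi$ and has right type $T$. This pair determines $h=\gamma(h'+e_j)$.

Thus there are at most as many pairs of left type $T$ or $H$ as there are of right type $T$ or $H$. So the number of pairs of left type $B$ is at least $e(H,B)+e(H,Z)$. For such a pair the edge from $z_h+e_j$ to $z_h$ is single, by the definition of $\Pi$, and different pairs give different edges. This proves \eqref{eq:single}.
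\end{proof}

\subsection{The cocycle of an isolated cube}

Let $Q=Q_k$ be an induced subgraph of $G$. Let $g\colon Q\to G$ be a graph map with $g(x)\simeq x$ for all $x$, and put $O=g^{-1}(Q)$. For $x\in O$ write $g(x)=x+v(x)$ with $v(x)\in\{0,e_1,\ldots,e_k\}$. Since $g$ is a graph map,
\begin{equation}\label{eq:rule}
\text{if $x,\,x+e_j\in O$, then $v(x)=v(x+e_j)$ or one of the two equals $e_j$.}
\end{equation}
We say that $g$ \textsf{slides} the facet $P=\{x_i=\ve\}$ if $P\subseteq O$ and $v=e_i$ on $P$.

\begin{lemma}\label{lem:inside}
If $O=Q$ and $g$ slides no facet, then $g$ is an automorphism of sign $+1$.
\end{lemma}

\begin{proof}
Assume that $g$ is not the identity. Call a face \emph{moving} if $v$ is constant on it and equal to some $e_i$ transverse to the face. Let $S$ be a moving face of maximal dimension, with value $e_i$. It is not a facet. Let $j\neq i$ be any other transverse direction. By \eqref{eq:rule}, $v$ takes only the values $e_i,e_j$ on $S+e_j$, and so it is constant there. By maximality the value is $e_j$. Thus $S+e_j$ is again a moving face of maximal dimension.

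If there were a third transverse direction $l$, then the same argument applied to $S+e_j$ and to $S+e_l$ would give both values $e_l$ and $e_j$ on $S+e_j+e_l$. So $S$ has codimension $2$. The values on $S$, $S+e_j$, $S+e_i+e_j$, $S+e_i$ are $e_i,e_j,e_i,e_j$, which means that $g$ is a quarter turn.
\end{proof}

A \textsf{witness} is a non-empty set $B\subseteq Q\setminus O$ together with sets $E_x\subseteq Q\setminus B$ of neighbors of $g(x)$, one for each $x\in B$, such that
\[
2e(B)+2\sum_{x\in B}|E_x|\geq k|B|.
\]

\begin{lemma}\label{lem:witness}
If $O\neq Q$ and $g$ slides no facet, then there is a witness.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:count} to $P=Q$ and $\gamma=g|_O$, obtaining $T,H,Z,B$. If $B\neq\emptyset$, then $B$ with $E_x=R_x$ is a witness. So assume $B=\emptyset$, that is, $Q\setminus O\subseteq H$.

Start at a vertex of $Q\setminus O$ and pass to preimages under $g$ for as long as possible. No vertex repeats, since the $r$-th one leaves $O$ after exactly $r$ applications of $g$. So we reach a vertex $z^*\in O\setminus g(O)$, say with $v(z^*)=e_i$. For each of the two facets $P=\{x_i=\ve\}$ let $\gamma_P\colon O\cap P\to P$ be $g$ followed by the projection to $P$. Its fixed points are the $x$ with $v(x)\in\{0,e_i\}$, and at all other points it agrees with $g$. Lemma~\ref{lem:count} applies to $\gamma_P$ and gives $T_P,H_P,Z_P,B_P$. Let $T',H',Z',B'$ be their unions over the two facets. Then $H'=g(T')$ and $z^*\in Z'$.

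\emph{Claim 1: $|B'|\leq|Z'|$.} Let $x_0\in B'$, so that $x_0\in H\setminus H'$. Given $x_{2r}\in H\setminus H'$, choose $x_{2r+1}\in T$ with image $x_{2r}$. It lies in $O$ but not in $T'$, hence in $Z'$ or in $H'$. In the first case stop. In the second case choose $x_{2r+2}\in T'$ with image $x_{2r+1}$. This vertex is not in $T$, because $T\cap g(T)=\emptyset$, and it is not fixed by $g$. So it lies in $H$. It does not lie in $H'$, because $T'\cap H'=\emptyset$. As before no vertex repeats, so the process stops in $Z'$. The end point determines $x_0$, which is the first vertex outside $O$ in its orbit under $g$.

\emph{Claim 2: if $Z_P\neq\emptyset$, then $B_P\neq\emptyset$.} By Lemma~\ref{lem:count} it suffices to exclude $Z_P=P$. In that case $v$ is constant on $P$ by \eqref{eq:rule}. As $P$ does not slide, $v=0$ on $P$. By \eqref{eq:rule} again, $v$ takes only the values $0$ and $e_i$ on the part of $O$ in the opposite facet. Hence $H\subseteq P\subseteq O$, which contradicts $\emptyset\neq Q\setminus O\subseteq H$.

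The two claims and $Z'\neq\emptyset$ imply that one of the two facets satisfies $0<|B_P|\leq|Z_P|$. The edge isoperimetric inequality for the cube \cite{Har64} gives
\[
e(Z_P,P\setminus Z_P)\geq\min\big(|Z_P|,|P\setminus Z_P|\big)\geq|B_P|.
\]
For $x\in B_P$ let $E_x$ be the set of all $g(z)$ with $z$ a neighbor of $x$ in $T_P\cup Z_P$. It projects onto $R_x$, so it avoids $B_P$ and has at least $|R_x|$ elements. By Lemma~\ref{lem:count} with $d=k-1$, this is a witness.
\end{proof}

\begin{lemma}\label{lem:merge}
If there is a witness, then $Q$ is not isolated.
\end{lemma}

\begin{proof}
For $w\in g(B)$ let $m_w$ be the size of the fiber $B\cap g^{-1}(w)$, and let $r_w$ be the number of neighbors of $w$ in $Q$. For $x$ in this fiber we have $r_w\geq m_w+|E_x|$. Hence
\begin{equation}\label{eq:roots}
\sum_w m_wr_w\geq\sum_wm_w^2+\sum_{x\in B}|E_x|.
\end{equation}

An edge of $Q$ inside $B$ lies in one fiber or joins the fibers of two adjacent vertices. For two fibers $X,X'$ with $|X|\leq|X'|$ we have
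\[
e(X,X')\leq|X|+\sum_{x\in X}\binom{e(\{x\},X')}{2}.
\]
The last sum counts pairs in $X'$ together with a common neighbor in $X$. Two vertices of a cube are either adjacent and have no common neighbor, or non-adjacent with at most two common neighbors. So each pair in a common fiber contributes at most $2$ to these sums and to the edges inside fibers taken together. Therefore
\begin{equation}\label{eq:edges}
e(B)\leq\sum_{ww'}\min(m_w,m_{w'})+\sum_wm_w(m_w-1),
\end{equation}
where $ww'$ runs over the edges of $G$ inside $g(B)$.

Put $D_t=\{w\in g(B):m_w\geq t\}$ for $t\geq1$. By \eqref{eq:roots} and \eqref{eq:edges},
\[
\sum_t\big(e(D_t)+e(D_t,Q)\big)\geq|B|+e(B)+\sum_{x\in B}|E_x|\geq\frac{k+2}{2}|B|=\frac{k+2}{2}\sum_t|D_t|.
\]
So some non-empty $D_t$ satisfies the inequality in the definition of a dense extension. Each of its vertices has a neighbor in $Q$. If $|D_t|<2^k$, it is a dense extension. Otherwise $g$ is injective with image disjoint from $Q$, and $Q$ is a facet of an embedded $(k+1)$-cube.
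\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isolated}]
The cochain $\chi_Q$ vanishes on $\Gamma_k(G)$, and $\Gamma_*(G)$ is a sub-complex. So every singular $(k+1)$-cube $y$ and every automorphism $t$ satisfy
\begin{equation}\label{eq:alt}
\chi_Q\big(\del(y\circ t)\big)=\sgn(t)\,\chi_Q(\del y).
\end{equation}
We must show that $\chi_Q(\del y)=0$. We may assume that some face of $y$ has image $Q$, and by \eqref{eq:alt} that $y(x,0)=x$. Put $g(x)=y(x,1)$. For a facet $P$ of $Q$, the side face $P\times\{0,1\}$ of $y$ has image $Q$ if and only if $g$ slides $P$.

Suppose that $g$ slides no facet. By Lemmas~\ref{lem:witness} and~\ref{lem:merge} we have $O=Q$. By Lemma~\ref{lem:inside} the contributions of the bottom and the top face cancel.

Now suppose that $g$ slides a facet. After changing coordinates on $Q$ it is $P=\{x_i=0\}$. The only other facet that can slide is the opposite one. If it does, then $y(x,t)=x+te_i$ is invariant under exchanging $x_i$ and $t$, and \eqref{eq:alt} gives $\chi_Q(\del y)=0$. If it does not, then $g(Q)\neq Q$, and only the bottom face and the side face over $P$ contribute. These are also the only contributing faces of the cube $y_0$ that sends $(x,t)$ to $x$ with $x_i$ replaced by $\max(x_i,t)$, and $y$ and $y_0$ agree on them. Since $y_0$ is invariant under exchanging $x_i$ and $t$, we get $\chi_Q(\del y)=\chi_Q(\del y_0)=0$.

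For the bound on the rank we work in $(C_*(G)\otimes\QQ)/\Gamma_*(G)$, which computes $H_*(G;\QQ)$ by Theorem~\ref{thm:GWW}. The isolated $k$-cubes span a subspace of dimension $I_k$, and the cocycles $\chi_Q$ restrict to a basis of its dual. The boundary of this subspace lies in the span of the embedded $(k-1)$-cubes, which has dimension at most $N_{k-1}$ in the quotient. So the subspace contains a space of cycles of dimension at least $I_k-N_{k-1}$, and this space injects into homology.
\end{proof}

\subsection{Isolated cubes in random graphs}

\begin{proof}[Proof of Theorem~\ref{thm:nonvanish}]
Put $x=np^{(k+2)/2}$. For $S\subseteq V$ let $N_k(S)$ be the number of subgraphs isomorphic to $Q_k$ with vertices in $S$, and let $\nu(S)$ be its expectation. A subgraph of $Q_k$ with $v$ vertices has at most $kv/2$ edges. So if $|S|p^{k/2}\to\infty$, the usual second moment computation \cite[Chapter 3]{JLR00} shows that the expected number of ordered pairs of such cubes with a common vertex is
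\begin{equation}\label{eq:pairs}
O\big(\nu(S)^2/(|S|p^{k/2})\big),
\end{equation}
and that w.h.p.\ $N_k(S)=(1+o(1))\nu(S)$. Write $\nu=\nu(V)=(1+o(1))\,n^{2^k}p^{k2^{k-1}}/(2^kk!)$. Then
\begin{equation}\label{eq:ratio}
\EE N_{k-1}=O\Big(\nu\,\big(np^{(k+1)/2}\big)^{-2^{k-1}}\Big).
\end{equation}

An induced cube fails to be isolated exactly when it extends to a copy of one of finitely many patterns. A pattern has $v$ new vertices and at least $(k+2)v/2$ new edges, of which at least one meets the cube. One pattern is $Q_{k+1}$, with $v=2^k$, and all others have $v<2^k$. The expected number of copies of a pattern over a given cube is at most $x^v$. By passing to subsequences it suffices to treat the following two cases.

\emph{Case 1: $x\to0$.} The expected number of cubes that are not induced or not isolated is $O((p+x)\nu)=o(\nu)$. By \eqref{eq:ratio} also $\EE N_{k-1}=o(\nu)$. Markov's inequality and Theorem~\ref{thm:isolated} show that w.h.p.\ the rank is at least $(1-o(1))\nu$.

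\emph{Case 2: $x$ is bounded away from $0$.} Put $\eta=1/(8(k+2))$ and choose $c$ so small that $x^{2^k}\leq\frac{\eta}{20}\log n$. Then $p=n^{-2/(k+2)+o(1)}$. Fix $S\subseteq V$ of size $\lceil n^{1-\eta}\rceil$, so that $|S|p^{k/2}\geq n^\eta$ for large $n$, and put $W=V\setminus S$.

Condition on the edges inside $S$ and inside $W$. Let $Y$ be the conditional expectation of the number of copies of patterns over a given cube in $S$ with all new vertices in $W$. It does not depend on the cube. By the concentration of $N_k(W)$, the pattern $Q_{k+1}$ contributes w.h.p.\ $(1+o(1))x^{2^k}$ to $Y$. The other patterns contribute $o(\log n)$ in expectation. So w.h.p.\ $Y\leq\frac{\eta}{8}\log n$.

Each of these copies is present when certain edges between the cube and $W$ are present, which has probability at most $1/2$. By Harris' inequality, a given cube has no such copy with conditional probability at least $e^{-2Y}\geq n^{-\eta/4}$. For vertex disjoint cubes these events are conditionally independent. Hence, by \eqref{eq:pairs} and Markov's inequality, the number of cubes in $S$ without such a copy has w.h.p.\ conditional variance at most $n^{-3\eta/4}\nu(S)^2$. By Chebyshev's inequality this number is w.h.p.\ at least $\frac12n^{-\eta/4}\nu(S)$.

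The expected number of cubes in $S$ that are not induced, or that extend to a pattern with a new vertex in $S$, is at most $n^{-\eta+o(1)}\nu(S)$. Therefore w.h.p.
\[
I_k\geq\tfrac14n^{-\eta/4}\nu(S)\geq n^{-(2^k+1)\eta}\,\nu .
\]
By \eqref{eq:ratio}, w.h.p.\ $N_{k-1}\leq n^{-2^{k-1}/(k+2)+o(1)}\nu$. Since $(2^k+1)\eta<2^{k-1}/(k+2)$, we have $I_k>N_{k-1}$, and Theorem~\ref{thm:isolated} completes the proof.
\end{proof}

\end{document}
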